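\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\calL{\mathcal{L}}
\def\V{\mathsf{V}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\title{Linear systems through Gale dual configurations and their GIT stability}
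\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori, Papazachariou and Zanardini showed that a net of quadric surfaces with ADE discriminant has the same GIT stability as the net of plane cubics through the Gale transform of seven of its base points. We extend this duality to all dimensions. For Gale dual finite Gorenstein schemes in $\P^{a-1}$ and $\P^{b-1}$, semistability in degree $d$ on one side is equivalent to semistability in degree $d'$ on the other whenever $a(1-1/d)=b(1-1/d')$. We also compare the stable loci and the quotients, and we remove the ADE hypothesis from the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gale transform exchanges configurations of $a+b$ points in $\P^{a-1}$ and in $\P^{b-1}$. It is classical that it preserves the GIT stability of ordered tuples of points \cite{DO}. The stability of the linear system of degree $d$ hypersurfaces through the points is a finer notion, which depends on $d$ and on the scheme structure. In the plane this dependence was studied by Gallardo and Schmidt \cite{GS}; see also \cite{Sh} for six points and the related $4\times3\times3$ tensors.

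Hattori, Papazachariou and Zanardini found a case in which the finer notion is preserved too \cite[Theorem 1.1]{HPZ}. Let $\N$ be a net of quadrics in $\P^3$ whose discriminant $\Delta(\N)$ is reduced with ADE singularities. Projection from a base point $p$ gives a net of plane cubics $G(\N,p)$, and they proved that $\N$, $G(\N,p)$ and $\Delta(\N)$ are simultaneously (semi)stable. They asked whether other linear systems through Gale dual configurations behave in this way \cite[Question 6.1]{HPZ}. We show that there are infinitely many such families for every pair of degrees.

We use the Gale transform of finite Gorenstein schemes defined by Eisenbud and Popescu \cite{EP}. Call a finite scheme $\Gamma\to\P^{a-1}$ \emph{$d$-(semi)stable} if it is embedded, it imposes independent conditions on forms of degree $d$, and the system $\calL_d(\Gamma)$ of degree $d$ hypersurfaces containing it is GIT (semi)stable for $\SL(a)$.

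\begin{thm}\label{thm:main}
Let $a,b,d,d'\ge2$ be integers such that
\begin{equation}\label{eq:star}
a\Bigl(1-\frac1d\Bigr)=b\Bigl(1-\frac1{d'}\Bigr),
\end{equation}
and let $\Gamma\to\P^{a-1}$ and $\Gamma'\to\P^{b-1}$ be Gale dual Gorenstein schemes of length $a+b$.
\begin{enumerate}[(i)]
\item $\Gamma$ is $d$-semistable if and only if $\Gamma'$ is $d'$-semistable.
\item Suppose that $(d,d')\ne(2,2)$. Then $\Gamma$ is $d$-stable and $\calL_d(\Gamma)$ has finite base locus if and only if $\Gamma'$ is $d'$-stable and $\calL_{d'}(\Gamma')$ has finite base locus. The conditions on the base loci can be omitted if $d,d'\ge3$ or if $(a,b,d,d')=(4,3,2,3)$.
\end{enumerate}
\end{thm}

No generality or reducedness is assumed. For $(d,d')=(2,3)$ the theorem compares quadrics through $7m$ points of $\P^{4m-1}$ with cubics through $7m$ points of $\P^{3m-1}$, and $m=1$ is the setting of \cite{HPZ}. For $a=b$ it applies in every degree $d=d'$. It also compares quadrics through eight points of $\P^4$ with sextics through eight points of $\P^2$. Condition \eqref{eq:star} cannot be dropped (Example \ref{exe:sharp}).

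The two GIT compactifications are related as follows. Let $\Omega\subset\Gr(a,a+b)$ parametrize ordered configurations in linearly general position that are semistable on both sides. Let $\mathcal M$ and $\mathcal M'$ be the closures of its images in the two GIT quotients of linear systems.

\begin{cor}\label{cor:moduli}
Under \eqref{eq:star}, the closure of the image of $\Omega$ in $\mathcal M\times\mathcal M'$ is finite over both factors.
\end{cor}

Now let $\N$ be any net of quadric surfaces, and let $p=(0:0:0:1)$ be any point of its base locus. Write generators as $Q_i=wl_i+q_i$ with $l_i,q_i\in\C[x,y,z]$, and let $G(\N,p)$ be spanned by the cubics $l_iq_j-l_jq_i$. For the nets treated in \cite{HPZ} this agrees with the construction given there.

\begin{thm}\label{thm:nets}
For every net $\N$ of quadrics in $\P^3$ and every base point $p$, the following are equivalent.
\begin{enumerate}[(i)]
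\item $\N$ is GIT stable (resp.\ semistable).
\item $G(\N,p)$ is a net and is GIT stable (resp.\ semistable).
\item $\Delta(\N)$ is a curve and is GIT stable (resp.\ semistable).
\end{enumerate}
\end{thm}

The equivalence of (i) and (iii) is \cite[Corollary 1.1.1]{HPZ}. The new part is the equivalence with (ii) for arbitrary discriminants and base loci.

\vspace{2mm}
\noindent{\bf Main idea of the proof of Theorem \ref{thm:main}.}
We smooth $\Gamma$ over $\C[[t]]$. Each model of the general fiber has a height, and the semistable models are those of least height (cf.\ \cite{Ko}). Condition \eqref{eq:star} makes the heights on the two sides proportional, as long as the special fibers are Gorenstein and impose independent conditions. The difficulty is that a semistable limit of linear systems need not come from such a scheme.

\vspace{2mm}
\noindent{\bf The case $(d,d')\neq(2,2)$.}
Here we modify an arbitrary model, without raising its height, until its special fiber is curvilinear and imposes independent conditions. The tool is a linear version of Mann's theorem \cite{Ma} on sums of sets of integers (Lemma \ref{lem:mann}). It gives a Segre-type regularity bound for curvilinear schemes. For reduced and fat points such bounds are in \cite{NT}, and linear versions of the related theorem of Kneser are in \cite{MZ,BL}.

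\vspace{2mm}
\noindent{\bf The case $d=d'=2$.}
Self-associated subsets obstruct these modifications. We show instead that the dual of the lattice of quadrics is principal over a possibly non-Gorenstein order. Inverting its generator produces the model on the other side.

\subsection*{Organization of the paper}
Section \ref{sec:background} introduces the heights. Sections \ref{sec:curv} and \ref{sec:22} treat the two cases above, and Section \ref{sec:proof} proves the main results. Section \ref{sec:questions} states what we leave open.

\section{Background and notations}\label{sec:background}

We work over $\C$, assume \eqref{eq:star} throughout, and use the following notation.

\begin{enumerate}[({N}1)]
\item We put $s=a+b$ and $\kappa=ds/a=d+(d-1)\frac{d'}{d'-1}$. Thus $\kappa\le3d-2$, with equality exactly when $d'=2$. Primes refer to the dual side, where every statement has a symmetric counterpart.
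\item For submodules $U,V$ of a commutative algebra, $UV$ is the span of the products. For a finite scheme $Z$, its length is $|Z|$, and $U|_Z$ is the image of $U$ in $\mathcal O_Z$. We call $Z$ \emph{curvilinear} if $\mathcal O_Z\cong\C[x]/(f)$. It then has finitely many subschemes.
\item A \emph{configuration} is a pair $(A,V)$, where $A$ is a Gorenstein $\C$-algebra of dimension $s$ and $V\subset A$ has dimension $a$. Its \emph{Gale dual} is $(A,V')$, where $V'=V^\perp$ for a nondegenerate pairing $(x,y)\mapsto\varphi(xy)$. Changing $\varphi$ multiplies $V'$ by a unit, which is immaterial.
\item The configuration is \emph{$d$-(semi)stable} if $\Sym^dV\to A$ is surjective and defines a (semi)stable point of the Grassmannian. Surjectivity implies that $V$ embeds $\Gamma=\Spec A$.
\end{enumerate}
If $a=b=d=d'=2$, no configuration is semistable, since $\dim\Sym^2V<s$. We exclude this case from now on.

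\subsection{The relevant geometric invariant theory}

Let $W$ be a semistable $s$-dimensional quotient of $\Sym^dV$. For a subspace $U\subset V$, let $W_i\subset W$ be the image of $U^iV^{d-i}$. The Hilbert--Mumford criterion gives the equivalent inequalities
\begin{equation}\label{eq:HM}
\sum_{i=1}^d\dim W_i\ge\kappa\dim U,\qquad \sum_{i=1}^d\codim W_i\le\kappa\codim U .
\end{equation}
They are strict if $W$ is stable and $U\ne0,V$. If equality holds, the associated graded quotient of $\Sym^d(U\oplus V/U)$ is again semistable. The \emph{base scheme} of $W$ is the scheme cut out by the kernel of $\Sym^dV\to W$.

\begin{lem}\label{lem:local}
Let $p$ be a point of the base scheme of a semistable $W$, and put $h_i=\dim\m_p^i/\m_p^{i+1}$. Then $h_1\le2$. If $(d,d')\ne(2,2)$ and $h_1=2$, then $d'=2$ and $h_2=0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:HM} to the linear forms vanishing at $p$. It gives $\sum_{i<d}(d-i)h_i\le\kappa\le d+2(d-1)$.
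\end{proof}

The ring $\C[x,y]/(x,y)^2$ is not Gorenstein. So semistable configurations are curvilinear when $(d,d')\ne(2,2)$.

\begin{lem}\label{lem:num}
Suppose that $(d,d')\ne(2,2)$. Let $e\ge2$ and $n=d(e-1)+2$.
\begin{enumerate}[(a)]
\item We have $dn-1\ge\kappa e$, with equality exactly when $e=2$ and $\{d,d'\}=\{2,3\}$.
\item If $d(n-1)<\kappa e$, then $(d,e)=(2,2)$, or $(d,d',e)$ is $(2,3,3)$ or $(3,2,2)$.
\item We have $s\le d(a-1)+1$. If equality holds, every stable $W$ has finite base scheme.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from
\[
\frac{dn-1-\kappa e}{d-1}=(e-2)\Bigl(d-\frac{d'}{d'-1}\Bigr)+d-1-\frac2{d'-1}.
\]
The inequality $d(n-1)\le\kappa e$ is equivalent to $(1-\frac1e)(1-\frac1{d'})\le\frac1d$. The strict solutions are those in (b). Equality holds for $(d,d',e)=(2,3,4)$, $(2,4,3)$, $(3,2,3)$, $(3,3,2)$, $(4,2,2)$. For $e=a$ the inequality reads $d(a-1)+1\le s$, and no strict solution gives an integer $b$ in \eqref{eq:star}. This proves the bound in (c).

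In the equality cases the linear system is empty, a single conic, a net of plane cubics or a net of quadric surfaces. The first two have infinite stabilizer. So do a net of cubics with a fixed smooth conic and the net of quadrics through a twisted cubic. Any other such net with infinite base scheme contains a line, or is a net of quadrics containing a conic. Let $U$ consist of the linear forms vanishing on that curve. Then $\sum\dim W_i\le7=\kappa\dim U$ for a line, and $\sum\dim W_i\le3<\kappa$ for a conic. So $W$ is not stable.
\end{proof}

\begin{lem}\label{lem:exist}
A general configuration $(\C^s,V)$ is $d$-semistable. Hence $\Omega$ is open and dense.
\end{lem}

\begin{proof}
One example suffices. As in \cite{AFS}, we use Kempf's theorem that an unstable point has a destabilizing filtration preserved by its stabilizer \cite{Ke}. If $d=d'=2$, take $2a$ general points on an elliptic normal curve in $\P^{a-1}$. They lie on the same quadrics as the curve, whose Heisenberg group acts irreducibly on $V$.

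Otherwise take $A=\C[x]/(x^s-1)$ and $V=\langle1,x,\dots,x^{a-1}\rangle$. Because of the action of the $s$-th roots of unity, we need only test weights $r_i$ on the basis $x^i$. We must show that
\[
\sum_{c\in\mathbb Z/s}\max\{r_{i_1}+\dots+r_{i_d}: i_1+\dots+i_d\equiv c\}\ge\kappa\sum_i r_i.
\]
This follows by averaging, given a measure on $\{0,\dots,a-1\}^d$ with uniform marginals under which $i_1+\dots+i_d$ is uniform modulo $s$.

If $0\le n\le d(a-1)$ and $n\equiv d(a-1)$ modulo $2$, then $\Sym^n\C^2$ occurs in the $\mathrm{SU}(2)$-representation $(\Sym^{a-1}\C^2)^{\otimes d}$. Consider the orthogonal projection onto one copy. Its diagonal entries in the weight basis form a measure that gives mass one to each of the $n+1$ central values of $i_1+\dots+i_d$. The marginals are uniform by Schur's lemma. According to parity, take $n=s-1$, or add the measures for $n=s$ and $n=s-2$. Lemma \ref{lem:num}(c) permits these choices.
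\end{proof}

\subsection{Lattices and heights}

Let $R=\C[[t]]$ and $K=\C((t))$. We freely adjoin roots of $t$, normalizing heights so that they do not change. In an argument over a fixed $R$, the letter $t$ denotes a uniformizer and $\bar X=X/tX$.

Fix $\V\in\Omega(K)$, and let $\V'\subset K^s$ be its orthogonal for $\sum x_iy_i$. For a lattice $X$ in a subspace $E\subset K^s$, put $X_0=E\cap R^s$ and
\[
\ell(X)=\len(X/X\cap X_0)-\len(X_0/X\cap X_0).
\]
For a lattice $\Lambda\subset\V$, define
\[
\hgt(\Lambda)=\ell(\Lambda^d)-\kappa\,\ell(\Lambda),\qquad \ch(\Lambda)=\ell(\Lambda R^s)-\tfrac sa\,\ell(\Lambda).
\]
Let $h$ be the infimum of $\hgt$ over all lattices and all finite extensions of $K$. We call $\Lambda$ \emph{minimal} if $\hgt(\Lambda)=h$. The \emph{reduction} of $\Lambda$ is the quotient $\Sym^d\bar\Lambda\to\Lambda^d/t\Lambda^d$.

Let $\xi_\Lambda$ and $\xi_0$ be the Pl\"ucker vectors of $\Sym^d\Lambda\to\Lambda^d$ and of $\Sym^d(\V\cap R^s)\to R^s$. An invariant $F$ of degree $n$ satisfies $0\le\val F(\xi_\Lambda)=\val F(\xi_0)+n\hgt(\Lambda)$. Semistable reduction \cite[Lemma 5.3]{Mu} therefore gives
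\begin{equation}\label{eq:h}
h=\max_F\frac{-\val F(\xi_0)}{\deg F},
\end{equation}
and $\Lambda$ is minimal if and only if its reduction is semistable.

If the reduction is stable, the minimal lattice is unique up to homothety, because the action on the stable locus is proper. If it is strictly semistable, a one-parameter subgroup of weight zero gives another minimal lattice after a sufficiently ramified extension.

The function $\ch$ is the analogous height of the ordered points in $(\P^{a-1})^s$. These are in linearly general position, so $\ch$ is bounded below. Semistable reduction in the product shows that $\hgt+\epsilon\ch$ attains its minimum for every rational $\epsilon>0$.

For a lattice $M\subset K^s$ with dual lattice $M^\vee$, we have
\begin{equation}\label{eq:dual}
\ell(M^\vee)=-\ell(M),\qquad \ell(\V'\cap M^\vee)=\ell(\V\cap M)-\ell(M).
\end{equation}
An \emph{order} is a lattice that is a subring.

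\begin{lem}\label{lem:gor}
Let $M=uO$ be a principal lattice over a Gorenstein order $O\subset K^s$. Put $\Lambda=\V\cap M$ and $\Lambda'=\V'\cap M^\vee$. Then
\[
\frac{\hgt(\Lambda)+\len(M^d/\Lambda^d)}{d-1}=\frac{\hgt'(\Lambda')+\len\bigl((M^\vee)^{d'}/\Lambda'^{\,d'}\bigr)}{d'-1}.
\]
\end{lem}

\begin{proof}
We have $\ell(M^d)=d\ell(M)-(d-1)\ell(O)$, so the left side equals
\[
\frac{d}{a(d-1)}\bigl(a\ell(M)-s\ell(\Lambda)\bigr)-\ell(O).
\]
Since $O$ is Gorenstein, $M^\vee$ is also principal, and the right side has the analogous expression. The two agree by \eqref{eq:star} and \eqref{eq:dual}.
\end{proof}

\section{Reduction to curvilinear models}\label{sec:curv}

In this section $(d,d')\ne(2,2)$. We begin with the linear version of Mann's theorem.

\begin{lem}\label{lem:mann}
Let $\Spec B$ be curvilinear, let $U\subset B$ be a subspace containing a unit, and let $\gamma\ge0$. Suppose that $\dim U|_Z-1\ge\gamma(|Z|-1)$ for all nonempty subschemes $Z$. If $j\gamma\le1$, then $\dim U^j|_Z-1\ge j\gamma(|Z|-1)$ for all such $Z$.

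In particular, if $U^d\ne B$, then some nonempty $Z$ satisfies $|Z|\ge d(\dim U|_Z-1)+2$.
\end{lem}

\begin{proof}
We use induction on $j$. Put $U_1=U^{j-1}$ and $U_2=U$. For $u_i\in U_i$ consider
\[
\Phi_{u_1,u_2}\colon U_1\oplus U_2\to B,\qquad(\alpha,\beta)\mapsto u_2\alpha-u_1\beta .
\]
Choose units $u_1,u_2$ such that this map has maximal rank on each of the finitely many $Z$. Let $T\subset U^j$ be its image. We prove that $\dim T|_Z\ge1+j\gamma(|Z|-1)$ by induction on $|Z|$. We may replace $B$ by $\mathcal O_Z$.

The kernel consists of the pairs $(gu_1,gu_2)$ with $g\in u_1^{-1}U_1\cap u_2^{-1}U_2$. If every such $g$ is a scalar, then $\dim T=\dim U_1+\dim U_2-1$ and we are done. Otherwise, after subtracting a scalar, we can take $g$ to be a nonzero nonunit.

In a linear space of linear maps, every member sends the kernel of a member of maximal rank into the image of that member. Hence $g(v_2u_1-v_1u_2)\in T$ for all $v_i\in U_i$, that is, $gT\subset T$. The nonempty schemes $Z_1=\Spec B/(g)$ and $Z_2=\Spec B/\ann(g)$ have lengths adding up to $|Z|$. Therefore
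\begin{align*}
\dim T&\ge\dim T|_{Z_1}+\dim gT=\dim T|_{Z_1}+\dim T|_{Z_2}\\
&\ge2+j\gamma(|Z|-2)\ge1+j\gamma(|Z|-1).
\end{align*}
The last assertion is the case $j=d$, $\gamma=1/d$.
\end{proof}

Call $\Lambda$ \emph{curvilinear} if, for some $u\in\Lambda$, the ring $O=R[\Lambda/u]$ is an order, $\Spec\bar O$ is curvilinear, and $\Lambda^d=u^dO$. Call a pair $(e,n)$ \emph{special} if
\begin{equation}\label{eq:special}
(e,n)=(1,3)\text{ and }d'=2,\qquad\text{or}\qquad(e,n)=(2,d+2)\text{ and }\{d,d'\}=\{2,3\}.
\end{equation}

\begin{prop}\label{prop:descent}
If $\Lambda$ is not curvilinear, there is a lattice $\Lambda_1$ with $t\Lambda\subset\Lambda_1\subset\Lambda$ such that $\hgt(\Lambda_1)\le\hgt(\Lambda)$ and $\ch(\Lambda_1)<\ch(\Lambda)$. If $\Lambda$ is minimal, then for some special pair $(e,n)$ the module $\Lambda/\Lambda_1$ has length $e$, and $\Lambda^d/\Lambda_1^d$ has at most $n$ generators over $R$.
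\end{prop}

\begin{proof}
After dividing by a general element of $\Lambda$, we may assume that $1\in\Lambda\subset R^s$. Put $O=R[\Lambda]$. Then $\Spec\bar O$ is a subscheme of the base scheme of the reduction.

\emph{Case I: $\bar O$ has embedding dimension at least two at a maximal ideal $\m\subset O$.}
Let $\Lambda_1=\Lambda\cap\m$, which has colength one. The local factor $O_\m$ has rank $r\ge3$, and $r$ is its multiplicity. A coordinate projection $O_\m\to R$ shows that $t\notin\m^2$, so $\dim\m/\m^2\ge3$.

If $\dim\m^i/\m^{i+1}\le2$ for some $i\ge2$, then Macaulay's bound \cite[Theorem 4.2.10]{BH} gives the same for all larger $i$. This contradicts $r\ge3$. Hence $\len O/\m^d\ge3d-2\ge\kappa$.

The monomials in $\Lambda_1$ span $O$, so $\Lambda^d/\Lambda_1^d$ surjects onto $O/\m^d$. Thus $\hgt(\Lambda_1)\le\hgt(\Lambda)$. Moreover $\Lambda_1R^s$ has colength at least $r>s/a$ in $R^s$, so $\ch$ decreases.

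If $\Lambda$ is minimal, then $\kappa=3d-2$ and $\Lambda^d/\Lambda_1^d\cong O/\m^d$. This module has three generators by Lemma \ref{lem:local}.

\emph{Case II: $\Spec\bar O$ is curvilinear and $\Lambda^d\ne O$.}
By Lemma \ref{lem:mann} there is a nonempty $Z\subset\Spec\bar O$ of length $n\ge d(e-1)+2$, where $U=\Lambda|_Z$ and $e=\dim U$. Take $Z$ minimal. Then $n=d(e-1)+2$, and $e\ge2$ because $U$ generates $\mathcal O_Z$. By the same lemma, $U^d$ surjects onto every proper subscheme of $Z$. Taking $\gamma=(e-1)/(n-1)$ also gives
\[
\dim U^d\ge n-1,\qquad\dim U^{d-1}\ge n-e.
\]

We can write $O=R[x]/\prod_{i=1}^s(x-x_i)$. Hence $\mathcal O_Z=\bar O_J$ for a set $J$ of $n$ coordinates, where the subscript denotes projection to $K^J$. Let $\Lambda_1=\ker(\Lambda\to\mathcal O_Z)$, which has colength $e$. We claim that
\begin{equation}\label{eq:colength}
\len\bigl(\Lambda_J^d/(\Lambda_1)_J^d\bigr)\ge dn-1.
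\end{equation}
This is clear if $\Lambda_J^d=O_J$, since $(\Lambda_1)_J\subset tO_J$. Otherwise $\Lambda_J^d=\varphi^{-1}(t^cR)$ for some $c\ge1$ and some surjective linear map $\varphi\colon O_J\to R$. The hyperplane $U^d$ contains no nonzero ideal, so the pairing $\varphi(xy)$ on $O_J$ is perfect.

Choose direct summands $E\subset\Lambda_J$ and $E'\subset\Lambda_J^{d-1}$ of $O_J$, of ranks $e$ and $n-e$. Modulo $t^c$, the orthogonal of $E'$ is free of rank $e$ and contains $\Lambda_J$. Hence $\Lambda_J\subset E+t^cO_J$, and so $(\Lambda_1)_J\subset t(E+t^{c-1}O_J)$. It follows that $(\Lambda_1)_J^d\subset t^d\varphi^{-1}(t^{c-1}R)$, which proves \eqref{eq:colength}.

By Lemma \ref{lem:num}(a), $\hgt(\Lambda_1)\le\hgt(\Lambda)$. Also $\Lambda_1R^s$ has colength at least $n>es/a$, so $\ch$ decreases.

If $\Lambda$ is minimal, equality holds in Lemma \ref{lem:num}(a), so $(e,n)$ is special. In that case $\Lambda^d/\Lambda_1^d\cong\Lambda_J^d/(\Lambda_1)_J^d$, which has at most $n$ generators.
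\end{proof}

The function $\ch$ takes values in $\frac1a\mathbb Z$ and is bounded below. So finitely many of these steps lead from any lattice to a curvilinear one.

\begin{cor}\label{cor:curv}
If $(d,d')\ne(2,2)$, then $h'/(d'-1)\le h/(d-1)$.
\end{cor}

\begin{proof}
Take a minimal curvilinear $\Lambda$ and put $M=uO$. Since $(\V\cap M)^d=M^d=\Lambda^d$, minimality gives $\Lambda=\V\cap M$. Now apply Lemma \ref{lem:gor}.
\end{proof}

\section{Quadrics on both sides}\label{sec:22}

In this section $d=d'=2$, so $s=2a$ and $\kappa=4$. Fix a rational $\epsilon$ with $0<\epsilon<1/s$, and a lattice $\Lambda$ minimizing $\hgt+\epsilon\ch$.

For $J\subset\{1,\dots,s\}$, we view $D\in K^J$ as the form $D(u,v)=\sum_{i\in J}D_iu_iv_i$. Let $N_J\subset K^J$ be the lattice of those forms that are integral on the projection $\Lambda_J$. It is saturated in $N=(\Lambda^2)^\vee$, so $\bar N_J$ is a $|J|$-dimensional space of symmetric forms on $\bar\Lambda$. Each index $i$ gives a functional $\bar\Lambda\to\bar\Lambda_{\{i\}}$, which we call a \emph{point}.

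Let $I\subset\bar\Lambda$ have codimension $e$. Let $\sigma\le\sigma'$ be the dimensions of the spaces of forms in $\bar N_J$ that vanish on $I\times\bar\Lambda$ and on $I\times I$, respectively. If $n$ points vanish on $I$, the Hilbert--Mumford criterion gives $(\sigma+\sigma'-4e)+\epsilon(n-2e)\le0$. Hence
\begin{equation}\label{eq:sparse}
\sigma+\sigma'\le4e,\quad\text{and if equality holds, at most $2e$ points vanish on $I$.}
\end{equation}

\subsection{Blocks}

\begin{defi}\label{def:block}
Suppose that $N_J=DO$ for a local order $O\subset K^J$, and that $M=\Lambda_JO$ is self-dual for $D$. Let $\m\subset\bar O$ be the maximal ideal, and put
\[
S=\ann\m,\qquad U=\bar M/\m\bar M,\qquad e=\dim U.
\]
We identify $g\in\bar O$ with the form $D(g\,\cdot,\cdot)$ on $\bar M$. The forms in $S$ descend to $U$. We call $J$ a \emph{block} if the following hold.
\begin{enumerate}[(B1)]
\item $\dim S\ge2e-1$.
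\item If nonzero subspaces $U_1,U_2\subset U$ are orthogonal for all forms in $S$, then $\dim U_1+\dim U_2<e$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:block}
Assume the conditions of Definition \ref{def:block}, except possibly \emph{(B2)}. Then $\dim S=2e-1$, and the forms in $S$ have no common radical on $U$.

Suppose also that $|J|>1$. Put $m=|J|-2e+1$ and let $\Sigma$ be the socle of $\bar M$. Then $\Sigma\subset\m\bar M$, and there are $x\in\m$ and $u\in\bar M$ such that
\[
\m=(x)+S,\qquad x^m\in S,\qquad D(x^mu,u)\ne0.
\]
The vectors $xu,\dots,x^{m-1}u$ form a basis of $\m\bar M/\Sigma$.
\end{lem}

\begin{proof}
The case $|J|=1$ is clear. The map $\bar\Lambda\to U$ is surjective, and all points of $J$ vanish on its kernel $I$. For this $I$ we have $\sigma\ge\dim S$ and $\sigma'\ge\dim\ann\m^2>\dim S$. By \eqref{eq:sparse}, $\dim S=2e-1$ and $\dim\ann\m^2=2e$. A common radical would give a larger $I$ violating \eqref{eq:sparse}. So $(S\bar M)^\perp=\m\bar M$, and $\Sigma=S\bar M\subset\m\bar M$ has dimension $e$.

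The next step is familiar from the theory of Burch rings (cf.\ \cite{DKT}). Let $\omega=\bar O^*$. The space $\m\omega/\m^2\omega$ is dual to $\ann\m^2/S$, so $\m\omega$ is generated by one element $xw$ with $x\in\m$ and $w\in\omega$. Given $y\in\m$, some element $y-gx$ kills $w$. It then kills $\m\omega$, so it lies in $S$.

Thus $\m=(x)+S$, $\bar O/S=\C[x]/(x^m)$ and $x^m\ne0$. Choose $u$ with $D(x^mu,u)\ne0$. The vectors $xu,\dots,x^{m-1}u$ are independent modulo $\Sigma$, and $\dim\m\bar M/\Sigma=|J|-2e=m-1$.
\end{proof}

Let $J$ be a block and $X\subset\bar M$ a submodule. Put $X^\circ=X\cap\m\bar M$ if $X\ne\bar M$, and $\bar M^\circ=\bar M$. Define
\[
\tau(X)=\dim X/X^\circ,\qquad f(X)=\dim\ann X^\circ-2\tau(X).
\]
A form $G$ on a module is \emph{invariant} if $G(gv,w)=G(v,gw)$ for all $g\in\bar O$.

\begin{lem}\label{lem:sub}
Let $J$ be a block and let $X\subset\bar M$ be a submodule.
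\begin{enumerate}[(a)]
\item We have $f(X)\ge\codim X$. If equality holds and $X\ne0,\bar M$, then either $X\cap\Sigma=SX$, or $\tau(X)=0$ and $X\cap\Sigma$ is a line.
\item If $X\ne0,\bar M$, the space of forms in $\bar O$ vanishing on $X^\circ\times X^\circ$ strictly contains $\ann X^\circ$. If the dimensions differ by one, then every invariant form on $X^\circ/(X\cap\Sigma)$ comes from $\bar O$.
\item Suppose that $X\subset\m\bar M$, and that the submodules $Y_1,Y_2\supset X$ are orthogonal for all forms in $\ann X$. Then $f(Y_1)+f(Y_2)\ge\dim\ann X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear for $X=0,\bar M$. Otherwise put $\tau=\tau(X)<e$, $c=\dim(X\cap\Sigma)\ge1$ and $i=i(X)=\dim X^\circ/(X\cap\Sigma)$. By Lemma \ref{lem:block},
\[
X^\circ+\Sigma=\Sigma+\langle x^{m-i}u,\dots,x^{m-1}u\rangle,\qquad\ann X^\circ=S+(x^{i+1}).
\]
So $\ann X^\circ$ has codimension $i+1$, and
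\[
f(X)=|J|-i-1-2\tau=\codim X+c-\tau-1.
\]
If $\tau>0$, apply (B2) to the image of $X$ in $U$ and to the orthogonal of $SX\subset\Sigma=U^*$. This gives $c\ge\dim SX>\tau$, and (a) follows.

For (b), the restriction to $X^\circ$ of a form in $\bar O$ descends to $X^\circ/(X\cap\Sigma)$. This module is cyclic of length $i$, so its invariant forms make up a space of dimension $i$. Compare this with $\codim\ann X^\circ=i+1$.

In (c), the case $X=0$ follows from (a), since then $Y_1\perp Y_2$ for $D$. Let $X\ne0$. If $Y_1=\bar M$, then $Y_2$ is killed by $\ann X\supset S$. So $Y_2\subset\m\bar M$ and $f(Y_2)\ge\dim\ann X$. The case $Y_2=\bar M$ is symmetric.

If both $Y_l$ are proper, then $\tau(Y_1)+\tau(Y_2)\le e-1$ by (B2). Put $i_l=i(Y_l)$. We have $i_1+i_2\le m+i$, since otherwise $x^{i_1+i_2-m}\in\ann X$ would pair $x^{m-i_1}u$ and $x^{m-i_2}u$ nontrivially. Hence
\[
f(Y_1)+f(Y_2)\ge2|J|-2-(m+i)-2(e-1)=|J|-i-1.\qedhere
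\]
\end{proof}

\subsection{Decomposition into blocks}

\begin{prop}\label{prop:blocks}
Every $J$ is a disjoint union of blocks $J_\alpha$ such that $N_J=\bigoplus N_{J_\alpha}$.
\end{prop}

\begin{proof}
We use induction on $|J|$; a single index is a block. We may assume that $N_J$ does not split along a nontrivial partition of $J$, and we show that $J$ is a block.

Choose $j\in J$ and decompose $J'=J\setminus\{j\}$ into blocks $J_\alpha$. Write $N_{J'}=DO'$ with $O'=\prod O_\alpha$, and put $M'=\bigoplus M_\alpha=\Lambda_{J'}O'$. After rescaling the $j$-th coordinate we have $\Lambda_{\{j\}}=R$. Write $N_J=N_{J'}+RG$, and set
\[
L=M'\oplus R\supset\Lambda_J,\qquad P=\{v\in L:G(v,L)\subset R\},\qquad T=L/P.
\]
Since $N_J$ does not split, $G$ is not integral on any $M_\alpha$ or on the summand $R$. So the image of $P$ in $\bar L$ is $X=\bigoplus X_\alpha$, with proper submodules $X_\alpha\subset\bar M_\alpha$. The form $G$ induces an invariant form $\bar G$ on $X$ and a nondegenerate $K/R$-valued form on $T$.

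\emph{Step 1: a dimension count.}
Put $r=\dim\bar T=1+\sum\codim X_\alpha$. The image $E\subset T$ of $\Lambda_J$ is isotropic. Let $e$ be the dimension of its image in $\bar T$. The module $E^\perp$ is dual to $T/E$, so it has $r-e$ generators. The composite $\bar E\to\overline{E^\perp}\to\bar T$ has rank $e$. Hence $2e\le r$, and if equality holds, then
\begin{equation}\label{eq:lagr}
E=E^\perp,\qquad E\cap tT=tE.
\end{equation}
Let $I\subset\bar\Lambda$ be the preimage of $\bigoplus X_\alpha^\circ\subset\bar L$. All points of $J$ vanish on $I$, and its codimension $e_I$ is at most $e+\sum\tau(X_\alpha)$. By Lemma \ref{lem:sub}(a),
\[
|J|>\sum\dim\ann X_\alpha^\circ\ge r-1+2\sum\tau(X_\alpha)\ge2e_I-1.
\]
By \eqref{eq:sparse}, the last two inequalities are equalities and $\sigma'\le2e_I$. In particular $r=2e$, \eqref{eq:lagr} holds, and $f(X_\alpha)=\codim X_\alpha$ for all $\alpha$.

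\emph{Step 2: $\bar G$ is nondegenerate.}
We may assume that $X\ne0$. By Lemma \ref{lem:sub}(b) and the bound $\sigma'\le2e_I$, exactly one $X_\alpha$ is nonzero, and the dimensions in that lemma differ by one. Moreover, every form in $\bar N_J$ that vanishes on $I\times I$ lies in $\bar N_{J'}$.

By \eqref{eq:lagr}, each element of $I$ lifts to some $v\in\Lambda$ with $v_J\in P$. So the reduction of $G$ on $I$ is the pullback of $\bar G$.

Suppose that $\bar G(X_\alpha\cap\Sigma_\alpha,X_\alpha^\circ)=0$. By Lemma \ref{lem:sub}(b), some $G-Dg$ with $g\in O_\alpha$ then vanishes on $I\times I$ modulo $t$, which is impossible. On the other hand $\bar G(S_\alpha X_\alpha,X_\alpha^\circ)=0$ by invariance. So the second alternative of Lemma \ref{lem:sub}(a) holds: $X_\alpha=X_\alpha^\circ$ has a simple socle. This socle is not in the radical of $\bar G$. The radical is a submodule, so it is zero.

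\emph{Step 3: the order.}
Diagonalize $G$ on $L$. By Step 2, all diagonal entries have valuation at most zero. So $G$ is nondegenerate and $P$ is the $G$-dual of $L$. Explicitly, $P=zM'\oplus G_j^{-1}R$ with $z=D/G|_{J'}$.

Since $zM'\subset M'$, we have $Dz\in N_{J'}$ and hence $z\in O'$. Each $X_\alpha$ is proper, so $z$ lies in the Jacobson radical of $O'$. Therefore
\[
O=G^{-1}N_J=R+zO'
\]
is a local order, where $zO'$ is extended by zero at $j$. Its maximal ideal $tR+zO'$ contains $G^{-1}N_{\{j\}}$, which is the summand $G_j^{-1}R$ of $P$.

It follows that $M=\Lambda_JO$ equals $\Lambda_J+P$, and that $(tR+zO')M=t\Lambda_J+P$. By \eqref{eq:lagr}, $M$ is self-dual for $G$ and $U=E/tE$ has dimension $e$. The socle $S$ contains the space of forms $\bigoplus\ann X_\alpha$, of dimension $2e-1$. So (B1) holds, and $S=\bigoplus\ann X_\alpha$ by Lemma \ref{lem:block}.

\emph{Step 4: condition \emph{(B2)}.}
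Suppose that $U_1,U_2\ne0$ are orthogonal for $S$, with codimensions satisfying $e_1+e_2\le e$. Since $S$ has no common radical, $e_1,e_2>0$. Let $Y^l_\alpha\supset X_\alpha$ be the submodule of $\bar M_\alpha$ generated by the image of $U_l$ in $\bar M_\alpha/X_\alpha$. Put $f_l=\sum_\alpha f(Y^l_\alpha)$. Lemma \ref{lem:sub}(c) gives
\[
f_1+f_2\ge2e-1\ge2e_1+2e_2-1.
\]
Apply \eqref{eq:sparse} to the preimage in $\bar\Lambda$ of $\bigoplus_\alpha(Y^l_\alpha)^\circ\subset\bar M'$, which has codimension at most $e_l+\sum\tau(Y^l_\alpha)$. We obtain $f_l\le2e_l$. By Lemma \ref{lem:sub}(b), this is strict unless each $Y_\alpha^l$ is $0$ or $\bar M_\alpha$.

So for some $l$ we have $f_l=2e_l$, and each $Y_\alpha^l$ is $0$ or $\bar M_\alpha$. Let $J_l\subset J'$ be the union of the blocks with $Y^l_\alpha=0$. Then $|J_l|=2e_l$, and $\bar N_{J_l}\subset S$ kills $U_l$. By the equality case of \eqref{eq:sparse}, $J_l$ is exactly the set of points of $J$ that vanish on $U_l$.

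Each $\ann X_\alpha$ kills $U_l$ if $Y_\alpha^l=0$, and kills $U_{3-l}$ if $Y_\alpha^l=\bar M_\alpha$. Hence $U_1\cap U_2$ lies in the common radical of $S$. So $U=U_1\oplus U_2$ and $e_1+e_2=e$.

The objects $O$, $M$, $U$ and $S$ do not depend on $j$, because $O$ is the multiplier ring of $N_J$. Repeat the argument with $j$ chosen in $J_l$. The resulting set does not contain $j$, so the resulting index is $3-l$. Thus $S$ contains subspaces of dimensions $2e_1$ and $2e_2$ that kill $U_1$ and $U_2$, respectively. They intersect trivially, which contradicts $\dim S=2e-1$.
\end{proof}

\begin{cor}\label{cor:22}
If $d=d'=2$, then $h'\le h$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:blocks}, $N=DO$ for an order $O$, and $M=\Lambda O$ satisfies $M^\vee=DM$. So multiplication by $D$ changes $\ell$ by $-2\ell(M)$, and $\ell(D^{-1}O)=\ell(N)+4\ell(M)$. The forms in $D^{-1}O$ are integral on $M^\vee$. For $\Lambda'=\V'\cap M^\vee$, formula \eqref{eq:dual} gives
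\[
h'\le\hgt'(\Lambda')\le-\ell(D^{-1}O)-4\bigl(\ell(\Lambda)-\ell(M)\bigr)=-\ell(N)-4\ell(\Lambda)=\hgt(\Lambda).
\]
Since $\ch$ is bounded below, $\hgt(\Lambda)$ tends to $h$ as $\epsilon\to0$.
\end{proof}

\section{The proof of the main results}\label{sec:proof}

Apply Corollaries \ref{cor:curv} and \ref{cor:22} to both $\V$ and $\V'$. We obtain, for every $\V\in\Omega(K)$,
\begin{equation}\label{eq:heights}
\frac h{d-1}=\frac{h'}{d'-1}.
\end{equation}

\subsection{Semistability and the quotients}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $(A,V)$ be $d$-semistable. By Lemma \ref{lem:local}, $\Spec A$ embeds in the plane, so it is smoothable \cite{Fo}. Thus $A=\bar O$ for an order $O\subset K^s$, which is Gorenstein because $A$ is.

Lift $V$ to a direct summand $\Lambda_0\subset O$. Such lifts are Zariski dense in the Grassmannian over $K$, so we can arrange that $\V=K\Lambda_0$ lies in $\Omega(K)$. Then $\Lambda_0^d=O$ and $\Lambda_0$ is minimal. The lattice $\Lambda_0'=\V'\cap O^\vee$ reduces to $V'$. By Lemma \ref{lem:gor} and \eqref{eq:heights},
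\[
\hgt'(\Lambda_0')+\len\bigl((O^\vee)^{d'}/\Lambda_0'^{\,d'}\bigr)=h'.
\]
So the length is zero and $\Lambda_0'$ is minimal. This says that $(A,V')$ is $d'$-semistable. The converse is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
For $n$ sufficiently divisible, choose invariants $F_i$ of degree $n(d'-1)$ and $F_j'$ of degree $n(d-1)$ that embed the two quotients. By \eqref{eq:star}, they pull back to sections of the same power of the Pl\"ucker bundle on $\Omega$. By \eqref{eq:h} and \eqref{eq:heights}, $\min_i\val F_i=\min_j\val F'_j$ at every point of $\Omega(K)$. Hence the closure of the image of $\Omega$ under $(F:F')$ meets neither $\{F=0\}$ nor $\{F'=0\}$. Its projections to $\mathcal M$ and $\mathcal M'$ are therefore finite morphisms.
\end{proof}

\begin{exe}\label{exe:sharp}
Let $A=\C[x]/(x^7)$ and $V=\langle1,x,x^2,x^3\rangle$, so that $V'=\langle1,x,x^2\rangle$. The quadrics through $\Gamma$ are those through the twisted cubic, so $\Gamma$ is $2$-semistable by \cite{Ke}. For $k\ge4$, the point supporting $\Gamma'$ violates \eqref{eq:HM} in degree $k$, because $4k-6>7k/3$. For $k=2$ the conditions are not independent. So $\Gamma'$ is semistable only in the degree $3$ prescribed by \eqref{eq:star}.
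\end{exe}

\subsection{Stability}

Assume that $(d,d')\ne(2,2)$, and that $(A,V)$ and $(A,V')$ are semistable. In particular $A$ is curvilinear. Call $U\subset V$ \emph{special} if $\dim U=e$ and $\dim UA\le n$ for a special pair $(e,n)$ as in \eqref{eq:special}. Special subspaces of $V'$ are defined symmetrically.

\begin{lem}\label{lem:ideal}
Let $(e,n)$ be special, and let $U\subset V$ satisfy $\dim U=e$ and $\dim UV^{d-1}\le n$. Then $U$ is special and $(A,V)$ is not stable.
\end{lem}

\begin{proof}
For both special pairs, $(d-1)n+\dim\Sym^dU=\kappa e$. So equality holds in \eqref{eq:HM}, we have $U^d\cong\Sym^dU$, and the spaces $U^iV^{d-i}$ for $1\le i<d$ all equal a single space $W_1$ of dimension $n$. Condition \eqref{eq:star} gives $a>e$, so $(A,V)$ is not stable.

If $d\ge3$, then $UA=VW_1=V\cdot U^2V^{d-2}=UW_1$. This settles the case $e=1$.

Let $e=2$, and consider the product map
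\[
\psi\colon\Sym^{d-1}U\otimes V/U\to W_1/U^d\cong\C.
\]
We claim that $\psi$ is not of the form $g\otimes y\mapsto g(p)c(y)$ with $p\in U^*$. The graded limit is semistable, and its base scheme contains the line $\{V/U=0\}$. If $\psi$ had this form, the base scheme would also contain a tangent vector at $p$ transverse to the line. This contradicts Lemma \ref{lem:local}.

Let $\chi$ be a functional on $U^dV/U^{d+1}$. For $u\in U$, the functional $\chi(u\,\cdot)$ kills $\ker\psi$, so it equals $p(u)\psi$ for some $p\in U^*$. If $p\ne0$, then $\psi$ vanishes on all multiples of $\ker p$ and has the excluded form. Hence $\chi=0$, and $U^dV=U^{d+1}$. For $d=3$ we get $UA=UW_1=U^3V=U^4$, which has dimension at most $5$.

Let $d=2$. Suppose that $U$ vanishes at a point $q$ of $\Gamma$, but $UA_q\ne0$. The map $W_1\to UA_q/\m_qUA_q\cong\C$ kills $U^2$ and shows that $\psi(u\otimes y)=p(u)y(q)$, which is excluded. So $UA$ is a direct factor of $A$.

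In this factor, after dividing by a general element of $U$, we may write $U=\langle1,x\rangle$. Let $V_1$ be the image of $V$. Then $U^2V_1=U^3$, and so $UA=V_1^2\subset U^2V_1^2=U^4$. If $\dim UA=5$, then $1,x,\dots,x^4$ is a basis, and $U^2V_1=U^3$ forces $V_1=U$. This gives $UA=U^2$, which is absurd. Hence $\dim UA\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By part (i) we may assume that both configurations are semistable. We prove three claims.

\emph{Claim 1. If $V$ has a special subspace $U$, then $\calL_{d'}(\Gamma')$ has infinite base locus.}
Enlarge $UA$ to an ideal of dimension $n$. This ideal is dual to a subscheme $Z\subset\Gamma'$ of length $n$, and $\dim V'|_Z\le n-e$. The possibilities for $(d',n,n-e)$ are $(2,3,2)$, $(3,4,2)$ and $(2,5,3)$. In the first two cases the line through $Z$ lies in the base locus. In the third, $Z$ imposes independent conditions on the conics of its plane, so the base locus contains a conic.

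\emph{Claim 2. If $(A,V)$ is stable with infinite base locus, then $V'$ has a special subspace.}
Let $q\notin\Gamma$ be a base point. Lemma \ref{lem:mann} gives a minimal $Z\subset\Gamma\sqcup\{q\}$ of length $d(e-1)+2$, where $e=\dim V|_Z\ge2$. Choose $Z_1\subset Z\cap\Gamma$ of length $d(e-1)+1$. By minimality, $\dim V|_{Z_1}=e$.

Lemma \ref{lem:num}(c) excludes $e=a$. So stability gives $d|Z_1|<\kappa e$. The ideal of $A$ dual to $Z_1$ has dimension $|Z_1|$ and meets $V'$ in dimension $|Z_1|-e$. In each case of Lemma \ref{lem:num}(b), this intersection is special.

\emph{Claim 3. If $(A,V')$ is stable and $(A,V)$ is not, then $V$ has a special subspace.}
Take $O$, $\Lambda_0$ and $\Lambda'_0$ as in the proof of (i). Let $\Lambda_*$ be any minimal curvilinear lattice, with order $O_*$ and $M_*=\Lambda_*O_*$. By Lemma \ref{lem:gor} and \eqref{eq:heights}, the lattice $\Lambda_*'=\V'\cap M_*^\vee$ is minimal and $\Lambda_*'^{\,d'}=(M_*^\vee)^{d'}$.

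Since $(A,V')$ is stable, we may rescale so that $\Lambda_*'=\Lambda_0'$. Then $O_*=O$, because both are the multiplier ring of $\Lambda_0'^{\,d'}$. Hence $M_*^\vee=\Lambda'_0O=O^\vee$ and $\Lambda_*=\Lambda_0$.

As $(A,V)$ is not stable, after base change there is a minimal lattice not homothetic to $\Lambda_0$. Proposition \ref{prop:descent} leads from it to a curvilinear one, which we may take to be $\Lambda_0$. Let $\Lambda\supset\Lambda_0$ be the last step, with special pair $(e,n)$. Then $U=t\Lambda/t\Lambda_0\subset V$ has dimension $e$, and
\[
UV^{d-1}\subset(t\Lambda^d\cap O)/tO.
\]
The right side is isomorphic to the $t$-torsion of $\Lambda^d/O$, so it has dimension at most $n$. By Lemma \ref{lem:ideal}, $U$ is special.

Now let $(A,V')$ be stable with finite base locus. By Claim 1, $V$ has no special subspace, so $(A,V)$ is stable by Claim 3. By Lemma \ref{lem:ideal}, $V'$ has no special subspace, so the base locus of $\calL_d(\Gamma)$ is finite by Claim 2. The converse is symmetric.

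If $d,d'\ge3$, there are no special pairs, so Claim 2 makes finiteness automatic. For $(a,b,d,d')=(4,3,2,3)$ it is automatic on both sides by Lemma \ref{lem:num}(c).
\end{proof}

\subsection{Arbitrary nets of quadric surfaces}

\begin{proof}[Proof of Theorem \ref{thm:nets}]
By \cite[Corollary 1.1.1]{HPZ}, it suffices to prove that (i) and (ii) are equivalent.

First consider general $l_i,q_i$ with coefficients in $K$. After extending $K$, the seven base points other than $p$ give some $\V\in\Omega(K)$. Their projection from $p$ is their Gale transform \cite[Introduction]{EP}, and the cubics $C_{ij}=l_iq_j-l_jq_i$ span the net through it. So we may identify $\V=\langle x,y,z,w\rangle$ and $\V'=\langle x,y,z\rangle$.

Let $\ell_0$ denote volume relative to the lattices spanned by these bases. Let $v(\Lambda)$ be the order of divisibility of $Q_1\wedge Q_2\wedge Q_3$ in $\bigwedge^3\Sym^2\Lambda$. Let $v'(\Lambda')$ be that of $C_{12}\wedge C_{23}\wedge C_{31}$ in $\bigwedge^3\Sym^3\Lambda'$. Taking determinants in the exact sequences defining the two nets gives
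\[
\hgt(\Lambda)=\alpha-v(\Lambda)+\tfrac32\ell_0(\Lambda),\qquad\hgt'(\Lambda')=\beta-v'(\Lambda')+3\ell_0(\Lambda'),
\]
with $\alpha$ and $\beta$ independent of the lattices.

The number $2\alpha-\beta$ is the valuation of a fixed algebraic function $\rho$ of the coefficients of the $l_i$ and $q_i$. Indeed, since $2\kappa=\kappa'=7$, we can take for $\rho$ a monomial in three ratios of proportional vectors. Two of these compare the wedge products above with the maximal minors of the evaluation maps. The third compares the complementary minors of the bases of $\V$ and $\V'$.

We claim that $\rho$ is constant. Let $\Lambda$ be minimal, and put $\Lambda'=\Lambda\cap\V'$ and $c=\ell_0(\Lambda)-\ell_0(\Lambda')$. Then $\Lambda=\Lambda'\oplus Rw_1$ with $w_1\in t^{-c}w+\V'$. Replace $w$ by $w_1$, and replace the $Q_i$ by a basis of the quadrics of the net lying in $\Sym^2\Lambda$. The new cubics lie in $\Sym^3\Lambda'$, and their wedge product is $t^{3c-2v(\Lambda)}$ times the old one, up to a unit. So $v'(\Lambda')+3c-2v(\Lambda)\ge0$. Together with \eqref{eq:heights}, this gives
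\[
\val\rho\le2\hgt(\Lambda)-\hgt'(\Lambda')\le2h-h'=0.
\]
This holds at all $K$-points of a dense open subset of the variety on which $\rho$ is defined. A nonconstant function has positive valuation at some such point. Hence $\rho$ is constant and $2\alpha=\beta$.

Now lift the given $l_i,q_i$ generally to $R$, and let $\Lambda,\Lambda'$ be the standard lattices. Then $v(\Lambda)=0$, and
\[
2\bigl(\hgt(\Lambda)-h\bigr)=\bigl(\hgt'(\Lambda')-h'\bigr)+v'(\Lambda').
\]
Both terms on the right are nonnegative. The left side vanishes exactly when $\N$ is semistable. The right side vanishes exactly when the three cubics are independent modulo $t$ and span a semistable net. This proves the semistable case.

If $\N$ is stable, then $\Lambda$ is the only minimal lattice up to homothety, so it is curvilinear by Proposition \ref{prop:descent}. Its special fiber is a stable configuration, whose Gale dual is stable by Theorem \ref{thm:main}(ii). So $\V'$ has a lattice with stable reduction. The minimal lattice $\Lambda'$ is homothetic to it, and hence $G(\N,p)$ is stable. Exchanging the two sides proves the converse.
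\end{proof}

\section{Further questions}\label{sec:questions}

For $d=d'=2$ we have compared the semistable loci and the quotients, but not the stable loci. Proposition \ref{prop:blocks} describes only the lattices that minimize $\hgt+\epsilon\ch$, and a statement about stability needs control of all minimal lattices.

\begin{que}
Does Theorem \ref{thm:main}(ii) hold for $d=d'=2$?
\end{que}

Question 6.1 of \cite{HPZ} also asks for a third object playing the role of the plane quartic. We have not constructed one in higher dimension.

\begin{que}
Is there a variety attached symmetrically to $\Gamma$ and $\Gamma'$ whose stability detects their common semistability, for example when $(a,b,d,d')=(4m,3m,2,3)$ and $m\ge2$?
\end{que}

\end{document}
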